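\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Id}{\mathrm{Id}}

\title[Free field realization of all weak modules]{Free field realization of all weak modules for affine vertex algebras of type $A$ at level $-1$}
\author{Claude}
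\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, Secondary 17B67, 81R10}

\begin{document}

\begin{abstract}
Adamovi\'c and Per\v{s}e proved that the charge components of the Weyl vertex algebra of rank $\ell\ge3$ are irreducible $\widehat{\mathfrak{gl}(\ell)}$--modules. We extend their theorem to an equivalence of abelian categories. The category of all weak modules for the simple affine vertex algebra of $\mathfrak{sl}(\ell)$ at level $-1$ is equivalent to the category of graded smooth modules for the Weyl algebra which are equivariant under spectral flow. No weight or finiteness condition is imposed. We obtain the same result for $\mathfrak{sl}(\ell'|\ell)$ at level $1$, $\ell'\neq\ell$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the bosonic realization, due to A. Feingold and I. Frenkel \cite{FF}, of the affine Lie algebra of type $A_{\ell-1}^{(1)}$ at level $-1$. We show that it accounts for the whole representation theory of the simple vertex algebra $L_{A_{\ell-1}^{(1)}}(-\Lambda_0)$.

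Let $M_\ell$ and $F_{\ell'}$ be the Weyl and Clifford vertex algebras. V. Kac and M. Wakimoto \cite{KW} showed that the charge components of $F_{\ell'}\otimes M_\ell$ are irreducible over $\widehat{\mathfrak{gl}(\ell'|\ell)}$ when $\ell'\ge1$, and observed that this fails for $M_2$. D. Adamovi\'c and O. Per\v{s}e \cite{AP} settled the purely bosonic case: for $\ell\ge3$, each charge component $M_\ell^{(s)}$ is an irreducible $\widehat{\mathfrak{gl}(\ell)}$--module. They also showed that these components yield all irreducible \emph{ordinary} $L_{A_{\ell-1}^{(1)}}(-\Lambda_0)$--modules.

The ordinary modules are now known to form a semisimple rigid tensor category \cite{AKMPP,CY}. The closest result on other modules is the Schur--Weyl duality for Heisenberg cosets of T. Creutzig, S. Kanade, A. Linshaw and D. Ridout \cite{CKLR}. It compares modules for a vertex algebra with modules for a Heisenberg coset, provided that the Heisenberg algebra acts semisimply and that the modules lie in a vertex tensor category. The Kazama--Suzuki equivalences \cite{FST,CGNS} are likewise statements about weight modules. In other directions, T. Arakawa and A. Moreau \cite{AM} determined the associated scheme and the Zhu algebra of $L_{A_{\ell-1}^{(1)}}(-\Lambda_0)$ for $\ell\ge4$, and A. Linshaw and B. Song \cite{LS} studied commutants of higher rank.

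Here we treat all weak modules. Let $N$ be a $\Z$--graded weak $M_\ell$--module equipped with an operator $S$ which implements spectral flow, and let $H(z)$ be the Heisenberg field. We prove that, for $\ell\ge3$,
$$N\longmapsto N^{(0)}\Big/\Big((S-1)N^{(0)}+\sum_{n>0}H(-n)N^{(0)}\Big)$$
is an equivalence onto the category of all weak $L_{A_{\ell-1}^{(1)}}(-\Lambda_0)$--modules (Theorem \ref{main}). Thus all modules, homomorphisms and extensions come from the Weyl algebra. The irreducibility theorem of \cite{AP} is what the equivalence says about the sum of the spectral flows of the vacuum module. Our proof does not use that theorem, nor fusion rules. The bound $\ell\ge3$ is sharp. In Section \ref{super} we extend the theorem of Kac and Wakimoto in the same way, when $\ell'\ne\ell$.

The proof has three ingredients. First, we split the above quotient map naturally, even when the $H(n)$ do not act locally finitely. Second, we show that every operator invariant under the gauge transformations $a^\pm(z)\mapsto g(z)^{\pm1}a^\pm(z)$ acts locally by an element of $U(\widehat{\mathfrak{sl}(\ell)})$. Third, we embed the universal cyclic modules in modules for the Weyl algebra.

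The splitting is modelled on Higman's criterion \cite{Hi}, and its use on Rieffel's Morita equivalence for proper actions \cite{Ri}. The description of dual spaces by symmetric polynomials follows \cite{SF}, and the passage to arc spaces follows \cite{LSS}. The form of the statement was suggested by the action of rank one local systems in \cite{HR}. Modules with a gauge action also occur, for other vertex superalgebras, in \cite{LC}.

For the basic theory of vertex algebras we refer to \cite{K,LL}. Throughout, $V=\C^\ell$ and $\g=\mathfrak{sl}(V)$. All $\hg$--modules have level $-1$, and $U_p\subset U(\hg)$ is spanned by the products of at most $p$ elements of $\hg$.

\section{Weyl vertex algebras and spectral flow}\label{setup}

Let $\W$ be the algebra with generators $a_i^\pm(r)$, where $1\le i\le\ell$ and $r\in\frac12+\Z$, whose nonzero commutators are given by $[a_i^+(r),a_j^-(s)]=\delta_{ij}\delta_{r+s,0}$. Put $a_i^\pm(z)=\sum_r a_i^\pm(r)z^{-r-1/2}$, and grade $\W$ by $\deg a_i^\pm(r)=\pm1$. A $\W$--module is \emph{smooth} if each vector is killed by the $a_i^\pm(r)$ with $r\gg0$. Smooth modules are the same as weak $M_\ell$--modules. Normal ordering moves positive modes to the right.

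The fields
$$X(z)=\sum_nX(n)z^{-n-1}=-\sum_{i,j}X_{ij}:\!a_i^+(z)a_j^-(z)\!:\qquad(X\in\mathfrak{gl}(V))$$
define an action of level $-1$ on each smooth module. The field $H(z)$ attached to $X=\Id$ commutes with $\hg$, and
\begin{equation}\label{heis}
[H(n),a_i^\pm(z)]=\pm z^na_i^\pm(z),\qquad[H(n),H(k)]=-\ell n\,\delta_{n+k,0}.
\end{equation}
Let $L=U(\hg)\mathbf 1\subset M_\ell$. For $\ell\ge3$ this is the simple vertex algebra $L_{A_{\ell-1}^{(1)}}(-\Lambda_0)$ by \cite{AP}. We will recover this fact in Section \ref{appl}.

Let $\cS$ be the category of $\Z$--graded smooth $\W$--modules $N=\bigoplus N^{(s)}$. The grading is part of the data, and $H(0)$ need not be semisimple. Let $g(z)$ be an invertible Laurent series over a commutative algebra of endomorphisms of $N$. We write $N^g$ for the space $N$ on which $a_i^\pm(z)$ acts as $g(z)^{\pm1}a_i^\pm(z)$. Since $:\!a_i^+(u)a_j^-(v)\!:\;=a_i^+(u)a_j^-(v)-\delta_{ij}/(u-v)$, the field $X(z)$ acts on $N^g$ as
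\begin{equation}\label{twist}
X(z)-\operatorname{tr}(X)\,g'(z)/g(z).
\end{equation}
In particular the action of $\hg$ does not change.

Let $\cE$ be the category of modules $N\in\cS$ with an invertible operator $S$ of degree $0$ such that
$$S\,a_i^\pm(z)\,S^{-1}=z^{\pm1}a_i^\pm(z).$$
Morphisms preserve the grading and commute with $S$. By \eqref{twist}, $S$ commutes with $\hg$ and with $H(n)$ for $n\ne0$. Let $\m$ be the ideal of $\C[S^{\pm1},H(-1),H(-2),\dots]$ generated by $S-1$ and the $H(-n)$. Then
$$\Theta(N)=N^{(0)}/\m N^{(0)}$$
is a weak $L$--module. We write $\bar x$ for the class of $x\in N^{(0)}$.

We need two functors $\cS\to\cE$. The first is $\Ind_0(N)=\C[\sigma^{\pm1}]\otimes N$, where $\sigma^k\otimes N=N^{z^{-k}}$ and $S=\sigma$. The second is
$$\Ind(N)=\Ind_0\big((\C[\phi_1,\phi_2,\dots]\otimes N)^{\exp\phi(z)}\big),\qquad\phi(z)=\sum_{n>0}\phi_nz^n.$$
For $n>0$ the operator $H(-n)$ acts on $\Ind(N)$ as $H(-n)-\ell n\phi_n$. Hence there is an isomorphism of $\hg$--modules
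\begin{equation}\label{iota}
\iota:N^{(0)}\longrightarrow\Theta(\Ind N),\qquad x\mapsto\overline{1\otimes x}.
\end{equation}

Let $m\ge0$. A vector $x$ has \emph{order} $m$ if all $a_i^+(z)x$ and $z^ma_i^-(z)x$ are power series. In an object of $\cE$, the vector $S^{-k}x$ has finite order for $k\gg0$. Let $\N_m=\W/\mathcal I_m$ be the universal module generated by a vector $1_m$ of order $m$ and degree $0$. Thus $\N_0=M_\ell$. The normally ordered monomials in the $a_i^+(r)$ with $r<0$ and the $a_i^-(r)$ with $r<m$ give a basis of $\N_m$. Let $\N_{m,p}$ be spanned by those with $p$ factors of each sign, and let $F_p\N_m=\bigoplus_{q\le p}\N_{m,q}\subset\N_m^{(0)}$. Note that $X(n)1_m=0$ for $X\in\mathfrak{gl}(V)$ and $n\ge m$.

For $d\ge1$, let $\cS_d\subset\cS$ and $\cE_d\subset\cE$ be the full subcategories on which every $H(n)$ with $n\ge d$ is locally nilpotent. We have $\N_m\in\cS_d$ for $m\le d$. Indeed, $H(n)$ kills $1_m$, the commutator with $H(n)$ raises one mode by $n$, and a monomial of length $j$ whose modes add up to more than $jm$ kills $1_m$. Consequently each finitely generated object of $\cE$ lies in some $\cE_d$. Also $\Ind(\cS_d)\subset\cE_d$.

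\section{Main results and steps of the proof}\label{results}

\begin{theorem}\label{main}
Let $\ell\ge3$. Then $\Theta$ is an equivalence from $\cE$ to the category of all weak $L$--modules.
\end{theorem}

We state the three ingredients and then deduce the theorem from them. They are proved in Sections \ref{s-split}--\ref{s-univ}.

\begin{proposition}\label{split}
The functor $\Theta$ is exact, and $\Theta(N)\ne0$ if $N\neq0$. For each $d$, the projection $N^{(0)}\to\Theta(N)$ has a linear section $\Pi$ which is natural in $N\in\cE_d$.
\end{proposition}

A \emph{gauge invariant operator} on $\cS_d$ is a family of linear maps $\eta_N:N^{(0)}\to N^{(0)}$, natural in $N\in\cS_d$, such that $\eta_{N^g}=\eta_N$ whenever
\begin{equation}\label{types}
g(z)=z-\alpha\qquad\text{or}\qquad g(z)=1-\beta z,
\end{equation}
with $\alpha,\beta$ nilpotent endomorphisms of $N$. These twists preserve $\cS_d$ by \eqref{twist}. Elements of $U(\hg)$ are gauge invariant. The key step is the converse.

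\begin{theorem}\label{fft}
Let $\ell\ge3$ and $m\le d$, and let $\eta$ be a gauge invariant operator on $\cS_d$. If $\eta1_m\in F_p\N_m$, then $\eta1_m\in U_p1_m$.
\end{theorem}

\begin{proposition}\label{univ}
Let $\ell\ge3$. Let $w$ be a vector in a weak $L$--module $W$, with $X(n)w=0$ for all $X\in\g$ and $n\ge m$. Then there is a $\hg$--homomorphism $U(\hg)1_m\to W$ with $1_m\mapsto w$.
\end{proposition}

\begin{lemma}\label{nat}
Let $\ell\ge3$, and let $\theta$ be a natural endomorphism of $\Theta$, viewed as a functor from $\cE_d$ to vector spaces. If $N\in\cE_d$ and $x\in N^{(0)}$ has order $m\le d$, then $\theta\bar x\in U(\hg)\bar x$.
\end{lemma}

\begin{proof}
For $N\in\cS_d$ put $\eta_N=\iota^{-1}\theta_{\Ind N}\,\iota$. To prove that $\eta$ is gauge invariant, it suffices to give isomorphisms $\Ind(N)\to\Ind(N^g)$ compatible with $\iota$.

For $g=1-\beta z=\exp(-\sum_{n>0}\beta^nz^n/n)$, we use the substitution $\phi_n\mapsto\phi_n-\beta^n/n$, which fixes $1\otimes N$. For $g=z-\alpha$, consider the operator
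$$\Gamma=S\exp\Big(-\sum_{n>0}\alpha^nH(-n)/n\Big)$$
on $\Ind(N)$. It commutes with $S$, and $\Gamma a_i^\pm(z)\Gamma^{-1}=g(z)^{\pm1}a_i^\pm(z)$ by \eqref{heis}. So it is an isomorphism $\Ind(N)\to\Ind(N^g)$. By \eqref{twist}, $\m$ acts in the same way on both modules. Since $\Gamma\equiv\Id$ modulo the image of $\m$, it is compatible with $\iota$.

Now let $N\in\cE_d$. The map $\sigma^kf(\phi)\otimes y\mapsto f(0)S^ky$ is a morphism $\Ind(N)\to N$, so $\theta\bar x=\overline{\eta_Nx}$. Finally, $\eta_Nx$ is the image of $\eta1_m$ under the map $\N_m\to N$, $1_m\mapsto x$. Apply Theorem \ref{fft}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{split}, $\Theta$ is exact and faithful. It commutes with direct sums.

We claim that every submodule of $\Theta(N)$ equals $\Theta(N')$ for a subobject $N'\subset N$. It is enough to consider a cyclic submodule $U(\hg)w$. Write $w=\bar x$, where $x$ has finite order $m$. After replacing $N$ by the subobject generated by $x$, we have $N\in\cE_d$ for some $d\ge m$. Let $N'$ be generated by $\Pi w$. Then $\Theta(N')$ contains $w$, and it is spanned by the vectors $\overline{A\,\Pi w}$ with $A\in\W^{(0)}$. For fixed $A$, the rule $w'\mapsto\overline{A\,\Pi w'}$ is a natural endomorphism of $\Theta$ on $\cE_d$. Lemma \ref{nat} gives $\Theta(N')=U(\hg)w$, as claimed.

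Let $f:\Theta(N_1)\to\Theta(N_2)$ be a homomorphism. Its graph is $\Theta(N')$ for some $N'\subset N_1\oplus N_2$. The projection $N'\to N_1$ becomes an isomorphism after applying $\Theta$, so it is an isomorphism. Thus $N'$ is the graph of a morphism inducing $f$, and $\Theta$ is full.

By the claim and exactness, the essential image of $\Theta$ is closed under submodules, quotients and direct sums. It contains $\N_m^{(0)}$ by \eqref{iota}, and hence $U(\hg)1_m$. By Proposition \ref{univ}, each weak $L$--module is a quotient of a direct sum of these modules.
\end{proof}

\section{Proof of Proposition \ref{split}}\label{s-split}

Fix $d\ge1$, and put $B_d=\C[S^{\pm1},H(-1),\dots,H(-d+1)]$ and $\m_d=\m\cap B_d$. We first treat the generators of $B_d$, using one pair of fields.

Let $N\in\cE$, and put
$$G(u,v)=\prod_{i,j=1}^d(u_i-v_j)\;a_1^+(u_1)\cdots a_1^+(u_d)\,a_1^-(v_1)\cdots a_1^-(v_d).$$
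By Wick's theorem, for each $x\in N$ there is $R$ with $G(u,v)x\in(\prod_i u_iv_i)^{-R}N[[u,v]]$. At $v=u$ only the term in which each $u_i$ is contracted with $v_i$ survives, so
\begin{equation}\label{diag}
G(u,u)x=\prod_{i\ne j}(u_i-u_j)\,x.
\end{equation}
The series $G(u,v)x$ is symmetric in the $u_i$ and in the $v_j$. It is therefore $(P(0)Q(0))^{-R}$ times a power series in the coefficients of $P(t)=\prod(t-u_i)$ and $Q(t)=\prod(t-v_j)$. We substitute
$$P(t)=t^d+\epsilon\,g(t),\qquad Q(t)=t^d+\epsilon,\qquad g(t)=g_0+g_1t+\dots+g_{d-1}t^{d-1}.$$
The result lies in $(\mathcal O\otimes N)((\epsilon))$, where $\mathcal O=\C[g_0^{\pm1},g_1,\dots,g_{d-1}]$. Let $Tx\in\mathcal O\otimes N$ be $d^{-d}$ times the coefficient of $\epsilon^{d-1}$. The map $T$ is natural and preserves the grading. At $g=1$ we have $P=Q$ and $\prod_{i\ne j}(u_i-u_j)=d^d\epsilon^{d-1}$. So \eqref{diag} gives
\begin{equation}\label{one}
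Tx|_{g=1}=x.
\end{equation}

Define $\chi_n$ by $g(t)/g_0\equiv\exp(-\sum_{0<n<d}\chi_nt^n/n)$ modulo $t^d$. Then $\mathcal O=\C[g_0^{\pm1},\chi_1,\dots,\chi_{d-1}]$. Our substitution sends $\prod u_i/v_i$ to $g_0$. For $0<n<d$ it sends $\sum(u_i^{-n}-v_i^{-n})$ to $\chi_n$. Hence, by \eqref{heis} and the definition of $S$,
\begin{equation}\label{equiv}
T(Sx)=g_0^{-1}S\,Tx,\qquad T(H(-n)x)=(H(-n)-\chi_n)\,Tx\quad(0<n<d).
\end{equation}

Define $\mu:\mathcal O\otimes N\to N$ by
$$\mu\big(f(g_0,\chi_1,\dots,\chi_{d-1})\otimes x\big)=f(S,H(-1),\dots,H(-d+1))x,$$
and put $\Pi_d=\mu T$. By \eqref{equiv} and \eqref{one},
$$\Pi_d(\m_dN)=0,\qquad\Pi_dx\in x+\m_dN.$$
Moreover, the operators $g_0^{-1}S$ and $H(-n)-\chi_n$ make $\mathcal O\otimes N$ a free $B_d$--module on a basis of $1\otimes N$. This is seen by looking at the highest terms in $\chi$. Since $T$ embeds $N$ in this module,
\begin{equation}\label{krull}
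\bigcap_k\m_d^kN=0.
\end{equation}

Now let $N\in\cE_d$, and let $N^\circ$ be the common kernel of the $H(n)$ with $n\ge d$. The algebraic Stone--von Neumann theorem gives $N=\C[H(-n):n\ge d]\otimes N^\circ$. The projection $\Pi^\circ$ onto $N^\circ$ along $\sum_{n\ge d}H(-n)N$ is natural, preserves the grading, and commutes with $B_d$. Thus $\Pi_d\Pi^\circ$ kills $\m N$ and is congruent to the identity modulo $\m N$. It induces the required section $\Pi$.

The functor $\Theta$ is right exact. Let $N'\subset N$ in $\cE$, and let $x\in N'^{(0)}\cap\m N^{(0)}$. Then $x\in\m N''^{(0)}$ for a finitely generated subobject $N''$, which lies in some $\cE_d$. So $\Pi_d\Pi^\circ x=0$. Computing this in $N'\cap N''$, we get $x\in\m N'^{(0)}$. Hence $\Theta$ is exact.

Finally, suppose that $\Theta(N)=0$. By exactness we may assume that $N\in\cE_d$. Applying $\Pi^\circ$ to $N^{(0)}=\m N^{(0)}$ gives $(N^\circ)^{(0)}=\m_d(N^\circ)^{(0)}$. So $N^{(0)}=0$ by \eqref{krull}. For any $x$ we have $a_1^\pm(r)a_1^\mp(-r)x=\pm x$ when $r\gg0$. Thus every nonzero homogeneous vector can be moved to a nonzero vector of degree $0$, and $N=0$. \qed

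\section{Proof of Theorem \ref{fft}}\label{s-fft}

\subsection{Symmetric polynomials}

Let $\cP_p$ be the space of polynomials $\xi(u_1,\dots,u_p;v_1,\dots,v_p)$ with values in $V^{\otimes p}\otimes V^{*\otimes p}=(\End V)^{\otimes p}$ which are invariant under $S_p\times S_p$. The first group permutes the $u_i$ together with the factors $V$. The second permutes the $v_j$ together with the factors $V^*$. Let $\mathfrak a_p\subset\C[u,v]$ be the ideal generated by the differences $e_k(u)-e_k(v)$ of elementary symmetric polynomials.

Write $c_{ij}$ for the tensor $\Id\in V\otimes V^*$, placed in the $i$-th factor $V$ and the $j$-th factor $V^*$. For $n\ge0$ define $Z_n:\cP_{p-1}\to\cP_p$ by
$$Z_n\zeta=\sum_{i,j}c_{ij}\,v_j^n\prod_{i'\ne i}(u_{i'}-v_j)\;\zeta(\hat u_i;\hat v_j).$$
Here $\zeta(\hat u_i;\hat v_j)$ involves the remaining variables and tensor factors.

Put $\xi^\Delta(u)=\xi(u;u)$. Using $\End V=\C\,\Id\oplus\g$, write $\xi^\Delta=\sum_I\xi^\Delta_I$ over $I\subset\{1,\dots,p\}$. The component $\xi^\Delta_I$ is scalar in the slots belonging to $I$ and traceless in the others. The terms of $Z_n\zeta$ with $i\ne j$ vanish at $v=u$, so
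\begin{equation}\label{Zdiag}
(Z_n\zeta)^\Delta=\sum_iu_i^n\prod_{j\ne i}(u_j-u_i)\;c_{ii}\,\zeta^\Delta(\hat u_i).
\end{equation}

The next lemma is the only place where the bound on $\ell$ enters.

\begin{lemma}\label{key}
Let $\ell\ge3$ and $\xi\in\cP_p$. If $\xi^\Delta_\emptyset=0$, then
$$\xi\in\sum_k(e_k(u)-e_k(v))\cP_p+\sum_{n\ge0}Z_n\cP_{p-1}.$$
\end{lemma}

\begin{proof}
Let $\tau$ be the flip of $V\otimes V$. We use the following fact.
\begin{itemize}
\item[$(*)$] If $E\in\End V\otimes\Id+\Id\otimes\End V$ and $\tau E=E\tau=E$, then $E=0$.
\end{itemize}
Indeed, $E=\frac12(E+\tau E\tau)$ has the form $X\otimes\Id+\Id\otimes X$, and it kills $\Lambda^2V$. For $\ell\ge3$ the representation $\Lambda^2V$ of $\mathfrak{gl}(V)$ is faithful, so $X=0$.

Put $f=\xi^\Delta$, and suppose that $f_I=0$ for $|I|<k$, where $1\le k\le p$. We will subtract an element of $\sum_n Z_n\cP_{p-1}$ from $\xi$ so that the same holds for $|I|\le k$. By symmetry it suffices to consider $I=\{1,\dots,k\}$.

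Let $i\in I$ and $j\ne i$. On the hyperplane $u_i=u_j$, the invariance of $\xi$ gives $\tau_{ij}f=f\tau_{ij}=f$. Put $J=I\setminus\{i,j\}$. The same identities hold for the sum
$$f_J+f_{J\cup\{i\}}+f_{J\cup\{j\}}+f_{J\cup\{i,j\}}.$$
Since $f_J=0$, we can apply $(*)$ in the slots $i,j$. It shows that $f_I$ vanishes on this hyperplane. Hence
$$f_I=D\,h,\qquad D=\prod_{i\le k}\ \prod_{j>i}(u_j-u_i),$$
for a polynomial $h$ with values in $\g^{\otimes(p-k)}$.

Let $\mathcal T=\{\zeta^\Delta_\emptyset:\zeta\in\cP_{p-k}\}$, written in the variables $u_{k+1},\dots,u_p$. It is a module over the ring $\Sigma$ of symmetric polynomials in these variables. In $\xi$, set $v_i=u_i$ for $i\in I$ and take the scalar part in those slots. The coefficients of the monomials in $u_1,\dots,u_k$ then lie in $\cP_{p-k}$. Thus $f_I\in\mathcal T[u_1,\dots,u_k]$.

Now $D\in\Sigma[u_1,\dots,u_k]$ has leading coefficient $\pm1$ in the lexicographic order. So multiplication by $D$ is injective on $Y[u_1,\dots,u_k]$ for every $\Sigma$--module $Y$. Take for $Y$ the space of all $\g^{\otimes(p-k)}$--valued polynomials modulo $\mathcal T$. We get
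$$h=\sum_{\mathbf n}u_1^{n_1}\cdots u_k^{n_k}(\zeta_{\mathbf n})^\Delta_\emptyset,\qquad\zeta_{\mathbf n}\in\cP_{p-k}.$$
Put $\xi'=\frac1{k!}\sum_{\mathbf n}Z_{n_1}\cdots Z_{n_k}\zeta_{\mathbf n}$. By \eqref{Zdiag}, the components of $\xi'^\Delta$ indexed by sets of size less than $k$ vanish. Its $I$--component is the average of $Dh$ over the permutations of $u_1,\dots,u_k$. This average is $f_I$, because $f_I$ is symmetric in these variables. So $\xi-\xi'$ has the required property.

Repeating this step, we may assume that $\xi^\Delta=0$. By invariance, $\xi$ then vanishes whenever $v$ is a permutation of $u$, that is, on the zero set of $\mathfrak a_p$. The ring $\C[u,v]/\mathfrak a_p$ is free over $\C[v]$ and reduced over the generic point, so it is reduced. Hence $\xi=\sum_k(e_k(u)-e_k(v))\xi_k$ for some polynomials $\xi_k$. Averaging over $S_p\times S_p$ completes the proof.
\end{proof}

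\subsection{Gauge transformations}

Let $e_{ij}$ be the matrix units, and put
$$\mathbf a_p=\sum:\!a^+_{i_1}(u_1)\cdots a^+_{i_p}(u_p)a^-_{j_1}(v_1)\cdots a^-_{j_p}(v_p)\!:\;e_{i_1j_1}\otimes\cdots\otimes e_{i_pj_p}.$$
A functional $\Phi$ on $\W^{(0)}$ is determined by the series $\Phi(\mathbf a_p)$, which are arbitrary apart from being $S_p\times S_p$--invariant. It vanishes on $\mathcal I_m$ if and only if all $(v_1\cdots v_p)^m\Phi(\mathbf a_p)$ are power series. Accordingly, the formula
$$\langle\xi,(v_1\cdots v_p)^m\mathbf a_p1_m\rangle=\xi$$
identifies $\cP_p$ with the graded dual of $\N_{m,p}$. The homogeneous pieces, for the degree in $u$ and $v$, are finite-dimensional.

Let $R$ be $\C[\alpha]/(\alpha^m)$ with $m\ge1$, or $\C[\beta]/(\beta^k)$ with $k\ge1$. Let $g$ be as in \eqref{types}. Then $g^{\pm1}$ are Laurent polynomials over $R$, and $z^m/g(z)$ is a polynomial. Let $\gamma$ be the automorphism $a_i^\pm(z)\mapsto g(z)^{\pm1}a_i^\pm(z)$ of $R\otimes\W$. Put $x=\eta1_m$.

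\begin{lemma}\label{inv}
Let $\Phi:R\otimes\W\to R$ be $R$--linear and supported in degree $0$. If $\Phi$ and $\Phi\gamma$ both vanish on $\mathcal I_m$, then $\Phi(x)=(\Phi\gamma)(x)$.
\end{lemma}

\begin{proof}
Let $N$ be the quotient of $R\otimes\N_m$ by the largest $R\otimes\W$--submodule contained in $\ker\Phi$, and let $y$ be the image of $1_m$. For $A\in\mathcal I_m$ and $A'\in R\otimes\W$ we have
$$\Phi(A'\gamma(A))=(\Phi\gamma)(\gamma^{-1}(A')A)=0.$$
So $y$ has order $m$ in $N^g$ as well as in $N$. Write $x=A_01_m$ with $A_0\in\W^{(0)}$. Naturality gives $\eta_Ny=A_0y$ and $\eta_{N^g}y=\gamma(A_0)y$. These vectors are equal. Apply $\Phi$.
\end{proof}

Since $g$ is linear, its derivative $g'$ is a constant, and
$$\frac{g(u)}{g(v)(u-v)}=\frac1{u-v}+\frac{g'}{g(v)}.$$
Wick's theorem therefore gives
\begin{equation}\label{wick}
\gamma(\mathbf a_p)=\sum_\pi\ \prod_{(i,j)\in\pi}\frac{c_{ij}\,g'}{g(v_j)}\cdot\frac{\prod_{i\text{ unpaired}}g(u_i)}{\prod_{j\text{ unpaired}}g(v_j)}\;\mathbf a_{p-|\pi|}.
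\end{equation}
The sum is over partial pairings $\pi$ of the $u_i$ with the $v_j$, and the last factor involves the unpaired variables.

For $\zeta\in\cP_q$, define $\Phi$ by $(v_1\cdots v_q)^m\Phi(\mathbf a_q)=\prod_jg(v_j)\,\zeta$ and $\Phi(\mathbf a_{q'})=0$ for $q'\ne q$. By \eqref{wick}, every $(v_1\cdots v_p)^m(\Phi\gamma)(\mathbf a_p)$ is a polynomial. So Lemma \ref{inv} applies to $\Phi$.

\subsection{The highest component}

Write $x=x_0+\dots+x_p$ with $x_q\in\N_{m,q}$. The case $p=0$ is trivial, so let $p\ge1$.

First take $q=p$ and $g=1-\beta z$. Lemma \ref{inv} says that $x_p$ is orthogonal to $\big(\prod(1-\beta u_i)-\prod(1-\beta v_i)\big)\zeta$ modulo $\beta^k$, for every $k$. Hence
\begin{equation}\label{orth1}
\langle(e_j(u)-e_j(v))\cP_p,\,x_p\rangle=0\qquad(1\le j\le p).
\end{equation}

Next take $q=p-1$. Regard $\alpha$ as a variable, and put
\begin{align*}
b(\alpha)&=\Big\langle\Big(\prod_{i<p}(u_i-\alpha)-\prod_{j<p}(v_j-\alpha)\Big)\zeta,\ x_{p-1}\Big\rangle\in\C[\alpha],\\
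Y(\alpha)&=\sum_{i,j}c_{ij}\,\frac{v_j^m}{v_j-\alpha}\prod_{i'\ne i}(u_{i'}-\alpha)\;\zeta(\hat u_i;\hat v_j).
\end{align*}
Let $Y_\infty$ be the expansion of $Y$ in $\alpha^{-1}$. Let $Y_0$ be obtained from $Y$ by replacing $v_j^m/(v_j-\alpha)$ with $\sum_{0\le k<m}\alpha^kv_j^{m-1-k}$.

Apply Lemma \ref{inv} with $g=1-\beta z$ for all $k$, put $\beta=\alpha^{-1}$, and divide by $(-\beta)^{p-1}$. Apply it also with $g=z-\alpha$. By \eqref{wick} we obtain, respectively,
$$b(\alpha)+\langle Y_\infty,x_p\rangle=0,\qquad b(\alpha)+\langle Y_0,x_p\rangle\in\alpha^m\C[\alpha].$$
For $m=0$ the second relation is trivially true.

In $Y_0-Y_\infty$ the fraction is replaced by $\sum_{n\ge0}v_j^n\alpha^{m-1-n}$. So for $n\ge0$ the coefficient of $\alpha^{m-1-n}$ in $Y_0-Y_\infty$ is $Z_n\zeta$. Subtracting the two relations gives
\begin{equation}\label{orth2}
\langle Z_n\cP_{p-1},\,x_p\rangle=0\qquad(n\ge0).
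\end{equation}

By \eqref{orth1}, \eqref{orth2} and Lemma \ref{key}, $x_p$ is orthogonal to every $\xi$ with $\xi^\Delta_\emptyset=0$. On the other hand, let $X_1,\dots,X_p\in\g$. The component of $X_1(u_1)\cdots X_p(u_p)1_m$ in $\N_{m,p}$ is, up to sign, the contraction of $\mathbf a_p(u;u)1_m$ with $X_1\otimes\cdots\otimes X_p$. Hence these $\xi$ form exactly the annihilator of the projection of $U_p1_m$ to $\N_{m,p}$.

It follows that $x-A1_m\in F_{p-1}\N_m$ for some $A\in U_p$. The operator $\eta-A$ is gauge invariant, and induction on $p$ proves Theorem \ref{fft}. \qed

\section{Proof of Proposition \ref{univ}}\label{s-univ}

Let $\mathbb V_m$ be the $\hg$--module induced from the trivial module $\C y_m$ of $\g\otimes t^m\C[t]$. Thus $\mathbb V_0$ is the universal affine vertex algebra. Let $\mathcal J$ be the kernel of $\mathbb V_0\to M_\ell$. Let $\mathbb L_m$ be the quotient of $\mathbb V_m$ by the submodule generated by the coefficients of the series $Y(c,z)y_m$, $c\in\mathcal J$. There are maps $\mathbb L_m\to W$ and $\mathbb L_m\to\N_m$ sending $y_m$ to $w$ and to $1_m$. It suffices to show that the second is injective. We prove this on associated graded spaces, using the filtrations $U_py_m$ and $F_p\N_m$.

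The algebra $\gr\mathbb V_m$ is a polynomial ring on the Taylor coefficients of the symbols of $z^mX(z)$, $X\in\g$. Collect these symbols in a $\g^*$--valued power series $\mathsf J(z)$. The map $f\mapsto f(\mathsf J(t))$ identifies the ring of polynomial functions on $\g^*[[t]]$ with $\gr\mathbb V_m$.

Under this identification, the kernel of $\gr\mathbb V_m\to\gr\N_m^{(0)}$ is the ideal $\mathcal K$ of functions vanishing on all arcs
\begin{equation}\label{arcs}
X\longmapsto-\sum_{i,j}X_{ij}\,\varphi_i(t)\psi_j(t),\qquad\varphi_i,\psi_j\in\C[[t]].
\end{equation}
This ideal does not depend on $m$. We must show that it maps to zero in $\gr\mathbb L_m$.

Let $f\in\mathcal K$ be homogeneous of degree $p$, and lift it to $U_py_0\subset\mathbb V_0$. The image of the lift in $M_\ell$ lies in $F_{p-1}\N_0\cap U(\hg)\mathbf 1$. By Theorem \ref{fft} it lies in $U_{p-1}\mathbf 1$. So $f$ is the symbol of an element $c\in\mathcal J$. The degree $p$ symbol of $Y(c,z)y_m$ is
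\begin{equation}\label{symb}
f\big((z+t)^{-m}\mathsf J(z+t)\big),
\end{equation}
where the argument is expanded in powers of $t$. Thus all coefficients of the Laurent series \eqref{symb} vanish in $\gr\mathbb L_m$, for every $f\in\mathcal K$.

The set of arcs \eqref{arcs} is stable under multiplication by $(z+t)^m$ for each $z\in\C$. So for $f\in\mathcal K$ there is a polynomial identity $f((z+t)^m\,\cdot\,)=\sum_kz^kf_k(\,\cdot\,)$, with finitely many $f_k\in\mathcal K$. Consequently
$$f(\mathsf J(z+t))=\sum_kz^kf_k\big((z+t)^{-m}\mathsf J(z+t)\big)$$
vanishes in $\gr\mathbb L_m$. The left side is a power series in $z$ with constant term $f(\mathsf J(t))$. This proves the proposition, and completes the proof of Theorem \ref{main}. \qed

\section{Some applications}\label{appl}

In this section $\ell\ge3$.

\subsection{Submodules and irreducible modules}

Let $N$ be a smooth $\W$--module on which $H(0)$ is diagonalizable with eigenvalues in $\nu+\Z$. Let $N_\nu$ be the $\nu$--eigenspace, and put
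$$W(N,\nu)=N_\nu\Big/\sum_{n>0}H(-n)N_\nu.$$

\begin{corollary}\label{irr}
\begin{enumerate}
\item[(i)] The map $N'\mapsto W(N',\nu)$ is an isomorphism from the lattice of $\W$--submodules of $N$ to the lattice of $\hg$--submodules of $W(N,\nu)$.
\item[(ii)] Each irreducible weak $L$--module is isomorphic to $W(N,\nu)$ for a unique $\nu$ with $0\le\operatorname{Re}\nu<\ell$ and an irreducible $N$ as above, unique up to isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Grade $N$ by $H(0)-\nu$, so that $W(N,\nu)=\Theta(\Ind_0N)$. The operator $H(0)-\deg$ acts on $\sigma^k\otimes N$ by the scalar $\nu+k\ell$. Hence the subobjects of $\Ind_0(N)$ are the $\Ind_0(N')$ with $N'\subset N$. Apply Theorem \ref{main}.

(ii) Let $E\in\cE$ be simple. For $j\in\Z$, let $E_j$ consist of the vectors on which every $a_1^+(r)$ with $r>j$ acts nilpotently. This is a graded $\W$--submodule, and $SE_j=E_{j+1}$.

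Let $E'\ne0$ be the $\W$--submodule generated by a homogeneous vector. For $r\gg0$, both $a_1^\pm(r)$ are locally nilpotent on $E'$, and then $a_1^+(-r)$ is injective on $E'$. So there is a smallest $j$ for which $N=E'\cap E_j$ is nonzero. The submodule $S^kN$ lies in $E_{j+k}$ and meets $E_{j+k-1}$ trivially. Thus the sum of the $S^kN$ is direct, and $E\cong\Ind_0(N)$.

It follows that $N$ is simple in $\cS$. Since $N$ has countable dimension, its endomorphism $H(0)-\deg$ is a scalar $\nu$. In particular all submodules of $N$ are graded, and $N$ is irreducible. Replacing $N$ by $S^kN$ changes $\nu$ by $k\ell$. The modules $S^kN$ are the eigenspaces of $H(0)-\deg$ on $E$, which gives the uniqueness.
\end{proof}

\subsection{The vacuum module}

By the Stone--von Neumann theorem,
$$M_\ell^{(s)}\cong W(M_\ell,s)\otimes M(1,s),$$
where $M(1,s)$ is the Fock module for $H$ of charge $s$. Corollary \ref{irr} shows that each $W(M_\ell,s)$ is irreducible. So $M_\ell^{(s)}$ is an irreducible $\widehat{\mathfrak{gl}(\ell)}$--module, and $L=W(M_\ell,0)$ is simple. These are Theorems 3.1 and 3.2 of \cite{AP}.

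Theorem \ref{fft} gives more. It shows that $L\cap F_p\N_0=U_p\mathbf 1$, so the associated graded algebra of $L$ for the PBW filtration embeds in a polynomial ring.

\begin{corollary}
The associated graded algebra of $L_{A_{\ell-1}^{(1)}}(-\Lambda_0)$ for the PBW filtration is an integral domain.
\end{corollary}

For $\ell\ge4$, the corresponding statement for Zhu's $C_2$--algebra is proved in \cite{AM}.

\begin{remark}
The Heisenberg algebra need not act semisimply in Corollary \ref{irr}. Let $N$ be the Fock module whose generator is killed by $a_i^\pm(r)$ for $i\ge2$ and $r>0$, and by $a_1^\pm(r)$ for $r=-\frac12$ and $r\ge\frac32$. It is irreducible, and it is a polynomial ring in the remaining modes. The part of $H(1)$ which raises the polynomial degree is multiplication by $-a_1^+(\frac12)a_1^-(\frac12)$. So $H(1)$ has no eigenvector, and $N$ contains no Heisenberg highest weight vector. Nevertheless $W(N,s)$ is a nonzero irreducible $L$--module for every $s\in\Z$.
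\end{remark}

\begin{remark}
Theorem \ref{main} is false for $\ell=2$. The object $\Ind_0(M_2)$ is simple for every shift of the grading, whereas $M_2^{(s)}$ is reducible by \cite[Remark 3.3]{KW}.
\end{remark}

\section{Affine Lie superalgebras of type $A$ at level $1$}\label{super}

Now let $V=\C^{\ell|\ell'}$ with $\ell,\ell'\ge1$ and $\ell\ne\ell'$. Let $\W$ have even generators $a_i^\pm(r)$ for $i\le\ell$ and odd generators for $\ell<i\le\ell+\ell'$, with the relations of Section \ref{setup} read as supercommutators. The vacuum module is $F_{\ell'}\otimes M_\ell$. Put
$$X(z)=-\sum_{i,j}(-1)^{|j|}X_{ij}:\!a_i^+(z)a_j^-(z)\!:.$$
The fields with $X\in\g=\mathfrak{sl}(V)$ have level $-1$ for the supertrace form of $V$. This is level $1$ for $\mathfrak{sl}(\ell'|\ell)$ in the convention of \cite{KW}. Define $L$, $\cE$ and $\Theta$ as before, using supermodules and even morphisms, with $S$ even.

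\begin{theorem}
The functor $\Theta$ is an equivalence from $\cE$ to the category of all weak $L$--modules. The vertex superalgebra $L$ is the simple affine vertex superalgebra of $\mathfrak{sl}(\ell'|\ell)$ at level $1$.
\end{theorem}

\begin{proof}
We read Sections \ref{setup}--\ref{s-univ} in the category of vector superspaces. Permutations of tensor factors and Wick's theorem then carry the usual signs, and the arcs \eqref{arcs} have coefficients in supercommutative algebras. The proofs used three properties of $V$.

First, the level of $H$ was nonzero and $\End V=\C\,\Id\oplus\g$. The trace is now the supertrace, and $\ell$ is replaced by $\ell-\ell'$ in \eqref{heis} and in the action of $H(-n)$ on $\Ind(N)$. Both statements hold because $\ell\ne\ell'$.

Second, Section \ref{s-split} and Corollary \ref{irr} used one even pair $a_1^\pm$. It exists because $\ell\ge1$.

Third, $(*)$ used that $\mathfrak{gl}(V)$ acts faithfully on $\Lambda^2V$, the $(-1)$--eigenspace of the flip. Choose a nonzero odd vector $e\in V$. Then $e\otimes e\in\Lambda^2V$, and $y\mapsto e\wedge y$ is injective on $V$. Suppose that a homogeneous $X$ kills $\Lambda^2V$. From $X(e\otimes e)=0$ we get $Xe=0$. Then $e\wedge Xy=0$ for all $y$, so $X=0$.

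This proves the equivalence. As in Section \ref{appl}, the image under $\Theta$ of the simple object $\Ind_0(F_{\ell'}\otimes M_\ell)$ is irreducible and contains $L$. So it equals $L$, and $L$ is simple.
\end{proof}

We do not treat $\ell=\ell'$, where $H$ has level zero, or the commutants of $H$ in $M_1$ and $M_2$, which are not affine vertex algebras.

\end{document}
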